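# Collective occupancies of harmonically trapped bosons with general interactions in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of $N$ bosons in a two-dimensional isotropic harmonic trap. For harmonic interactions, Kuroś, Pieprzycki, Gawin and Kościk obtained the occupancies of the natural orbitals with angular momentum $l$. They found that every $l$ sector holds the same effective number of orbitals, and conjectured that this equipartition is unique to that model. Here we allow general interactions. For every $N$ and a broad class of binding pair potentials, we derive the strong-binding limit of the collective occupancies, the participations and the distribution of occupancies within each sector. We prove that equipartition holds in this limit if and only if the internal momentum distribution is Gaussian, which for potentials with a minimum of the form $r^\nu$ means $\nu=2$. At finite coupling the conjecture is false. We construct an exactly solvable non-harmonic model with one natural orbital in each sector, whose interaction for $N=2$ is a smooth pair potential.

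## 1. Introduction

The occupancies of natural orbitals are a basic measure of correlation in a many-body state. They distinguish condensed from fragmented bosons and quantify the entanglement of one particle with the rest. In an isotropic trap they can be grouped by angular momentum $l$, and the sum within a group is called the collective occupancy.

Most exact information comes from the Moshinsky model, in which both the trap and the interaction are harmonic [1–3]. For other interactions, results resolved in $l$ mainly concern two particles. They include partial-wave Schmidt decompositions [4], collective occupancies for Coulomb and contact interactions in three dimensions [5, 6], and the limit of strong repulsion [7]. It is also known that centre-of-mass motion can fragment an attractive Bose gas [8].

The closest work is that of Kuroś *et al.* [9], who diagonalized the one-particle reduced density matrix (1-RDM) of the two-dimensional $N$-boson Moshinsky model in polar coordinates. They showed that the number of significant $l$ sectors grows as $\Lambda^{1/4}$ with the coupling $\Lambda$, and that the effective number of orbitals in a sector is independent of $l$. Following [10], we call the latter property *equipartition*. They conjectured that it is unique to their model, and asked how the fragmentation depends on the type of interaction.

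We address both points. For potentials with a minimum of the form $r^\nu$, the growth law becomes $\Lambda^{1/(\nu+2)}$, and we obtain the limiting spectrum of every sector for every $N$. The same formulas cover general potentials that bind the particles in a weak trap. We then determine exactly when the limit shows equipartition. We also give an explicit counterexample to the conjecture at finite coupling.

Section 2 contains the derivations, first at finite coupling (Results 1 and 2) and then at strong binding (Results 3 and 4). Section 3 discusses examples, and Section 4 summarizes the work.

## 2. Two-dimensional bosons with a general interaction

### 2.1. The $N$-boson Hamiltonian

In oscillator units, the Hamiltonian of $N\ge2$ bosons is

$$H=\sum_{i=1}^N\left(-\tfrac12\nabla_i^2+\tfrac12 r_i^2\right)+W. \tag{1}$$

The interaction $W$ is invariant under permutations, translations, rotations and reflections. Except in Section 2.3, we take $W=\sum_{i<j}v(r_{ij})$ with $r_{ij}=|\mathbf r_i-\mathbf r_j|$. All the potentials below are locally in the Kato class, and their ground states are unique, continuous and strictly positive [11].

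Let $a=N^{-1/2}$ and $b=(1-1/N)^{1/2}$, and define

$$\mathbf Y=\frac{\mathbf r_2+\dots+\mathbf r_N}{\sqrt{N-1}},\qquad \mathbf X=a\mathbf r_1+b\mathbf Y,\qquad \boldsymbol\xi=b\mathbf r_1-a\mathbf Y. \tag{2}$$

Let $\zeta$ denote the remaining orthonormal Jacobi coordinates of particles $2,\dots,N$. The internal coordinate $q=(\boldsymbol\xi,\zeta)$ satisfies $|q|^2=N^{-1}\sum_{i<j}r_{ij}^2$. Since $W$ depends only on $q$, the ground state is

$$\Psi=\pi^{-1/2}e^{-X^2/2}\,\Phi(q). \tag{3}$$

### 2.2. Collective occupancies and participations

The 1-RDM $\rho$, normalized to unit trace, commutes with the angular momentum $L_1$ of particle 1. We write $\lambda_{nl}$ for its eigenvalues in sector $l$. As in [9], the collective occupancy and the three participations are

$$\eta_l=\sum_n\lambda_{nl},\qquad \kappa_l=\frac{\eta_l^2}{\sum_n\lambda_{nl}^2},\qquad K_\eta=\frac1{\sum_l\eta_l^2},\qquad K=\frac1{\sum_{nl}\lambda_{nl}^2}. \tag{4}$$

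Because $1/K=\sum_l\eta_l^2/\kappa_l$, the identity $K=\kappa_lK_\eta$ found in [9] holds for all $l$ exactly when $\kappa_l$ is independent of $l$.

An exact formula for $\eta_l$ follows from the usual transformation of oscillator states. Expand $\Phi=\sum_{j,j'}|j,j'\rangle\,\Phi_{jj'}(\zeta)$, where $|j,j'\rangle$ is the state of the $\boldsymbol\xi$ oscillator with $j$ right-circular and $j'$ left-circular quanta. By (2), the creation operators obey $c^\dagger_{\xi\pm}=b\,c^\dagger_{1\pm}-a\,c^\dagger_{Y\pm}$, and therefore

$$e^{i\theta L_1}c^\dagger_{\xi\pm}e^{-i\theta L_1}=(a^2+b^2e^{\pm i\theta})\,c^\dagger_{\xi\pm}+ab\,(e^{\pm i\theta}-1)\,c^\dagger_{X\pm}.$$

The state (3) contains no $\mathbf X$ quanta, so the last term does not contribute to $\langle\Psi|e^{i\theta L_1}|\Psi\rangle$.

**Result 1.** *For every $N$ and every interaction, with $P_{jj'}=\|\Phi_{jj'}\|^2$,*

$$\sum_l\eta_le^{il\theta}=\sum_{j,j'\ge0}P_{jj'}\,(a^2+b^2e^{i\theta})^j(a^2+b^2e^{-i\theta})^{j'}. \tag{5}$$

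For $N=2$ the function $\Phi$ is radial, so only $j=j'$ occurs and

$$\eta_l=\sum_{j\ge|l|}P_{jj}\,4^{-j}\binom{2j}{j+l}. \tag{6}$$

In particular, for two bosons $\eta_l$ never increases with $|l|$.

### 2.3. Diagonal representation for a non-harmonic interaction

We now construct a second model with equipartition. Let $k>0$ and $\mathbf e(\theta)=(\cos\theta,\sin\theta)$, and set

$$D=\sum_{\sigma\in S_N}\int_0^{2\pi}d\theta\,\exp\Big[k\sum_i\mathbf e\big(\theta+2\pi\sigma(i)/N\big)\cdot\mathbf r_i\Big], \tag{7}$$

$$\Psi\propto D\,e^{-\sum_ir_i^2/2},\qquad W=-\sum_i\mathbf r_i\cdot\nabla_i\ln D. \tag{8}$$

This state is a rotationally projected ring of Gaussians, a type used variationally in [12]. For $N=2$ its relative part is a pair coherent state [13].

The function $D$ is positive and invariant under permutations, rotations and reflections. It is also translation invariant, because the $N$ unit vectors in (7) sum to zero. Hence $W$ is smooth and has all the symmetries required in (1). It grows at most linearly, since $|\nabla_i\ln D|\le k$.

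From $\nabla_i^2D=k^2D$ we obtain $H\Psi=N(1-k^2/2)\Psi$. Since $\Psi$ is positive and square integrable, it is the ground state.

To diagonalize $\rho$, insert the expansion

$$e^{k\mathbf e(\theta)\cdot\mathbf r_1}=\sum_lI_l(kr_1)e^{il(\varphi_1-\theta)}$$

into (7), where $I_l$ is the modified Bessel function. After a shift of $\theta$, this gives $D=\sum_lI_l(kr_1)e^{il\varphi_1}D_l$ with

$$D_l=N\sum_{\sigma:\,\sigma(1)=N}\int_0^{2\pi}d\theta\,e^{-il\theta}\exp\Big[k\sum_{i\ge2}\mathbf e\big(\theta+2\pi\sigma(i)/N\big)\cdot\mathbf r_i\Big].$$

The $l$th component of $\Psi$ is thus a function of $\mathbf r_1$ times a function of the other coordinates.

No component vanishes. The $N-1$ unit vectors in $D_l$ sum to $-\mathbf e(\theta)$, so they determine both $\theta$ and $\sigma$. Therefore $D_l$ is the Laplace transform of a nonzero measure of compact support. It follows that

$$\rho(\mathbf r,\mathbf r')=\sum_{l=-\infty}^{\infty}\eta_l\,u_l(\mathbf r)u_l^*(\mathbf r'),\qquad u_l\propto I_l(kr)e^{-r^2/2}e^{il\varphi},\qquad \eta_l>0. \tag{9}$$

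For $N=2$ we have

$$D\propto I_0(kr_{12})=\sum_l(-1)^lI_l(kr_1)I_l(kr_2)e^{il(\varphi_1-\varphi_2)}.$$

The occupancies then follow from the identities [14]

$$\int_0^\infty I_l(kr)^2e^{-r^2}r\,dr=\tfrac12e^{k^2/2}I_l(k^2/2),\qquad \sum_lI_l(z)^2=I_0(2z).$$

**Result 2.** *For every $N\ge2$ and $k>0$, the non-harmonic model (8) has $\kappa_l=1$ and $K=\kappa_lK_\eta$ for all $l$. For $N=2$, its pair potential and collective occupancies are*

$$v(r)=-kr\,\frac{I_1(kr)}{I_0(kr)},\qquad \eta_l=\frac{I_l(k^2/2)^2}{I_0(k^2)}. \tag{10}$$

This disproves the uniqueness conjectured in [9]. For $N\ge3$, the $W$ in (8) is defined as an $N$-body interaction.

### 2.4. The strong-binding limit

We consider two families of pair potentials. In both, the bosons form a cluster of size $\epsilon\to0$ at fixed $N$.

**(A) Strong coupling.** Let $v=\Lambda V$ with $\Lambda\to\infty$. We assume that $V$ is continuous on $[0,\infty)$, that $V(r)/r^\nu\to1$ as $r\to0$ for some $\nu>0$, and that $\inf_{r\ge\delta}V>0$ for every $\delta>0$. We put $\epsilon=\Lambda^{-1/(\nu+2)}$ and $U(r)=r^\nu$.

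**(B) Weak trap.** Let $v(r)=\epsilon^{-2}U(r/\epsilon)$, which is equivalent to a fixed potential $U$ in a trap of frequency $\epsilon^2$. We assume that $U$ is continuous on $(0,\infty)$, bounded below on $[1,\infty)$, and $O(r^{-\gamma})$ at the origin for some $\gamma<2$. We also assume that the particles bind, meaning that the operator $h_0$ below has spectrum beneath its essential spectrum.

After the substitution $q\to\epsilon q$, the internal Hamiltonian is $\epsilon^{-2}h_\epsilon$, where

$$h_\epsilon=-\tfrac12\Delta_q+\tfrac12\epsilon^4|q|^2+\sum_{i<j}\epsilon^2v(\epsilon r_{ij}),\qquad h_0=-\tfrac12\Delta_q+\sum_{i<j}U(r_{ij}). \tag{11}$$

Let $\psi_\epsilon$ and $\psi_0$ be the normalized positive ground states, with energies $E_\epsilon$ and $E_0$. We first show, by the standard Agmon argument [15], that for some $\delta>0$ and all small $\epsilon$,

$$\|e^{\delta|q|}\psi_\epsilon\|\le C,\qquad \|\psi_\epsilon-\psi_0\|\to0. \tag{12}$$

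Compactly supported trial functions give $\limsup E_\epsilon\le E_0$. Moreover, there are $R,\delta>0$ such that $h_\epsilon\ge E_0+3\delta^2$ on functions supported in $|q|\ge R$, for all small $\epsilon$. In case (A) this follows from $\epsilon^2v(\epsilon r)\ge c\min(r^\nu,\epsilon^{-\nu})$. In case (B) it follows from $h_\epsilon\ge h_0$ and Persson's theorem [15]. That theorem states that the lowest energy of functions supported in $|q|\ge R$ tends to the bottom of the essential spectrum as $R\to\infty$.

For every bounded real Lipschitz function $J$,

$$\langle J\psi_\epsilon|h_\epsilon-E_\epsilon|J\psi_\epsilon\rangle=\tfrac12\|\psi_\epsilon\nabla J\|^2. \tag{13}$$

Take $J=\chi\,e^{\delta\min(|q|,T)}$, where the cutoff $\chi$ is $0$ for $|q|\le R$ and $1$ for $|q|\ge R+1$. Then $\frac12|\nabla J|^2\le\delta^2J^2+C$, so (13) gives $\delta^2\|J\psi_\epsilon\|^2\le C$. Letting $T\to\infty$ proves the bound in (12).

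The negative part of the potential is independent of $\epsilon$ and infinitesimally form bounded by the kinetic energy. The kinetic energies are therefore bounded, and together with the exponential bound this makes $\{\psi_\epsilon\}$ precompact in $L^2$. Along a convergent subsequence, the negative part of the potential energy converges and the other terms are lower semicontinuous. Any limit is thus normalized and nonnegative, with energy at most $E_0$. It must equal $\psi_0$, which completes the proof of (12).

The interaction will enter the final formulas only through the function $\mu$ defined by

$$\Gamma(\mathbf w)=\int\psi_0(\boldsymbol\xi_+,\zeta)\,\psi_0(\boldsymbol\xi_-,\zeta)\,d\boldsymbol\xi\,d\zeta=\int\mu(|\mathbf p|)\,e^{i\mathbf p\cdot\mathbf w}\,d\mathbf p,\qquad \boldsymbol\xi_\pm=\boldsymbol\xi\pm\tfrac12b\mathbf w. \tag{14}$$

It is the probability density of the momentum of one particle in the rest frame of the free cluster. Since $\Gamma$ is positive and decays exponentially, $\mu$ is continuous and bounded, with $\mu(0)>0$. In particular, $\int_0^\infty\mu\,dp<\infty$.

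### 2.5. Occupancies at strong binding

We compute every power sum of the occupancies in a single sector by a semiclassical trace calculation. For integers $m\ge1$, define

$$R_m^\epsilon(\mathbf x,\mathbf w)=\epsilon^{2-2m}\rho^m(\mathbf x+\epsilon\mathbf w/2,\;\mathbf x-\epsilon\mathbf w/2),$$

where $\rho^m$ is the operator power. In the integral that defines $\rho$, we change the variable $\mathbf Y$ to $\boldsymbol\xi$ and rescale. By (2) and (3),

$$R_1^\epsilon(\mathbf x,\mathbf w)=e^{-\epsilon^2w^2/4N}\int G(\mathbf x-\epsilon b\boldsymbol\xi)\,\psi_\epsilon(\boldsymbol\xi_+,\zeta)\,\psi_\epsilon(\boldsymbol\xi_-,\zeta)\,d\boldsymbol\xi\,d\zeta, \tag{15}$$

with $G(\mathbf x)=(N/\pi)e^{-Nx^2}$.

We claim that, for all $m$ and $j$,

$$|R_m^\epsilon|\le\frac{C_{mj}}{(1+|\mathbf x|)^j(1+|\mathbf w|)^j},\qquad R_m^\epsilon\to G(\mathbf x)^m\,\Gamma^{*m}(\mathbf w)\ \text{ locally uniformly}, \tag{16}$$

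where $\Gamma^{*m}$ is the $m$-fold convolution. For $m=1$ this follows from (12), (15) and the Cauchy–Schwarz inequality. Indeed, $|\boldsymbol\xi|$ and $b|\mathbf w|$ are both at most $|\boldsymbol\xi_+|+|\boldsymbol\xi_-|$, and $|\mathbf x|\le|\mathbf x-\epsilon b\boldsymbol\xi|+|\boldsymbol\xi|$. For higher $m$ we use

$$R_{m+1}^\epsilon(\mathbf x,\mathbf w)=\int R_m^\epsilon\big(\mathbf x+\tfrac\epsilon2(\mathbf w-\mathbf w'),\mathbf w'\big)\,R_1^\epsilon\big(\mathbf x-\tfrac\epsilon2\mathbf w',\mathbf w-\mathbf w'\big)\,d\mathbf w'.$$

The bound passes from $m$ to $m+1$ by the triangle inequality, and the limit passes by dominated convergence.

The kernel of $\rho^m$ is continuous and positive semidefinite, so its trace in sector $l$ is

$$\sum_n\lambda_{nl}^m=\int_0^\infty r\,dr\int_{-\pi}^{\pi}d\theta\,e^{-il\theta}\rho^m\big(r\mathbf e(\theta/2),\,r\mathbf e(-\theta/2)\big).$$

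Put $x=r\cos(\theta/2)$ and $\epsilon w=2r\sin(\theta/2)$, so that $r\,dr\,d\theta=\epsilon\,dx\,dw$. This gives the exact expression

$$\epsilon^{1-2m}\sum_n\lambda_{nl}^m=\int_0^\infty dx\int_{-\infty}^\infty dw\;e^{-2il\arctan(\epsilon w/2x)}\,R_m^\epsilon\big((x,0),(0,w)\big). \tag{17}$$

Now let $\epsilon\to0$ and $\epsilon l\to s$. The phase tends to $e^{-isw/x}$, and (16) allows us to take the limit under the integral. We also have $\Gamma^{*m}(\mathbf w)=(2\pi)^{2m-2}\int\mu^me^{i\mathbf p\cdot\mathbf w}d\mathbf p$. For $s\ne0$, Fourier inversion in $w$ therefore turns the limit into

$$(2\pi)^{2m-1}\int_0^\infty dx\int_{-\infty}^\infty dp_1\,\Big[G(x)\,\mu\Big(\sqrt{p_1^2+s^2/x^2}\Big)\Big]^m.$$

The substitution $p=(p_1^2+s^2/x^2)^{1/2}$, $z=xp_1/p$ maps the half-plane bijectively onto itself and preserves area. It also gives $x^2=z^2+s^2/p^2$. With $y_{nl}=\lambda_{nl}/(4\pi N\epsilon^2)$, we obtain

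$$\epsilon\sum_ny_{nl}^m\to\frac1{2\pi}\int_0^\infty dp\int_{-\infty}^\infty dz\;S(p,z)^m,\qquad S=\mu(p)\,e^{-Ns^2/p^2-Nz^2}. \tag{18}$$

The limit of (17) and the right-hand side of (18) are both continuous in $s$, so (18) also holds at $s=0$. Integration over $z$ shows that its right-hand side equals $F_m(s)/\sqrt{4\pi Nm}$, where

$$F_m(s)=\int_0^\infty\big[\mu(p)e^{-Ns^2/p^2}\big]^m\,dp. \tag{19}$$

The cases $m=1,2$ give $\eta_l$ and $\kappa_l$. For $K$, we apply (16) to $\operatorname{Tr}\rho^2=\epsilon^2\int R_2^\epsilon(\mathbf x,0)\,d\mathbf x$.

For $K_\eta$, consider the step functions $\eta_{\lfloor s/\epsilon\rfloor}/\epsilon$. They are probability densities, and they are uniformly bounded by (16) and (17). Their pointwise limit $2\sqrt{\pi N}F_1$ has integral $2\pi\int_0^\infty\mu\,p\,dp=1$. By Scheffé's lemma they converge in $L^1$, and hence in $L^2$.

Finally, (18) gives the limits of all moments of the measures $\epsilon\sum_ny_{nl}\,\delta_{y_{nl}}$. The limiting measure has compact support, so the convergence is also weak. It has no atoms at positive values, because $S$ is strictly decreasing in $|z|$ wherever it is positive. Integrating $y^{-1}\mathbf 1_{y>t}$ shows that $\epsilon\,\#\{n:y_{nl}>t\}$ tends to the area of $\{S>t\}$ divided by $2\pi$.

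**Result 3.** *In cases (A) and (B), for every $N\ge2$, as $\epsilon\to0$ and $\epsilon l\to s$,*

$$\frac{\eta_l}{\epsilon}\to f(s)=2\sqrt{\pi N}\int_0^\infty\mu(p)e^{-Ns^2/p^2}dp,\qquad \epsilon\kappa_l\to\bar\kappa(s)=\frac{F_1(s)^2}{\sqrt{2\pi N}\,F_2(s)}, \tag{20}$$

$$\epsilon K_\eta\to\Big(\int_{-\infty}^\infty f^2\,ds\Big)^{-1},\qquad \epsilon^2K\to\Big(2\pi N\int\mu^2\,d\mathbf p\Big)^{-1}. \tag{21}$$

*For every $t>0$, the occupancies within the sector satisfy*

$$\epsilon\,\#\{n:\lambda_{nl}>4\pi N\epsilon^2t\}\to\frac1{\pi\sqrt N}\int_0^\infty\Big[\ln\frac{\mu(p)}t-\frac{Ns^2}{p^2}\Big]_+^{1/2}dp. \tag{22}$$

### 2.6. The condition for equipartition

By (20), $\bar\kappa$ is constant exactly when there is a $c>0$ such that

$$\Big(\int_0^\infty\mu\,e^{-u/p^2}dp\Big)^2=c\int_0^\infty\mu^2e^{-2u/p^2}dp\qquad\text{for all }u>0. \tag{23}$$

The formula

$$\int_0^\infty e^{-\alpha p^2-u/p^2}dp=\tfrac12\sqrt{\pi/\alpha}\;e^{-2\sqrt{\alpha u}} \tag{24}$$

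shows that $e^{-\alpha p^2}$ solves (23) when $\alpha=\pi/(2c^2)$. This is a form of the reproductive property of the inverse Gaussian distribution [16]. We prove that its multiples are the only solutions, using only the properties of $\mu$ listed after (14). No assumption on the tail of $\mu$ is needed.

**Reduction to a mean-value equation.** Fix $\alpha=\pi/(2c^2)$, and put

$$\tau=p^{-2},\qquad \ell(\tau)=\tau^{-3/2}e^{-\alpha/\tau},\qquad g(\tau)=\mu(\tau^{-1/2})\,e^{\alpha/\tau}.$$

By uniqueness of the Laplace transform, (23) says that $B=g\ell$ satisfies

$$2\int_0^\tau B(y)B(2\tau-y)\,dy=c\,\tau^{3/2}B(\tau)^2.$$

Both sides are continuous, so this holds for every $\tau>0$. It also holds for $B=\ell$. Let $\langle\cdot\rangle_\tau$ denote the average over $y\in(0,\tau)$ with weight $\omega_\tau(y)=\ell(y)\ell(2\tau-y)$. Dividing the two equations gives

$$g(\tau)^2=\big\langle g(y)\,g(2\tau-y)\big\rangle_\tau. \tag{25}$$

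The function $g$ is continuous and nonnegative on $(0,\infty)$, and tends to $\mu(0)>0$ at infinity. Suppose that it is not constant, and write $g_-=\inf g$ and $g_+=\sup g\le\infty$. We derive a contradiction in three steps.

**Step 1: both extremes are approached at $\tau=0$.** If a continuous nonnegative solution of (25) attains a positive global maximum or minimum at $\tau$, it is constant on $(0,2\tau)$. Repeating the argument makes it constant everywhere. Note also that $ge^{\delta\tau}$ solves (25) for every real $\delta$.

For $\delta>0$, the function $ge^{-\delta\tau}$ vanishes at infinity and cannot attain its supremum. That supremum therefore equals $\limsup_{\tau\to0}g$. Letting $\delta\to0$ gives $g_+=\limsup_{\tau\to0}g$.

If $g$ had a zero, then (25) at the largest zero $\tau_1$ would force $g=0$ on $(0,\tau_1)$, contradicting $g_+>0$. Thus $g>0$, and the same argument applies to the infimum of $ge^{\delta\tau}$. We conclude that

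$$g_-<g(\tau)<g_+\ \text{ for all }\tau,\qquad \liminf_{\tau\to0}g=g_-,\qquad \limsup_{\tau\to0}g=g_+. \tag{26}$$

**Step 2: $\langle g\rangle_\tau\to g_-$ as $\tau\to0$.** The function

$$Q(y)=-(\ln\ell)''(y)=\frac{2\alpha}{y^3}-\frac3{2y^2}$$

is positive and decreasing on $(0,\alpha]$. Hence, for $t\le\alpha/2$, the weight $\omega_t$ is log-concave and strictly increasing on $(0,t]$, and it vanishes at $0$.

Fix $\delta>0$. By (26), every sufficiently small $\tau$ satisfies

$$\min_{[\tau,\alpha]}g<\min\Big(g_-+\delta,\ \min_{[\alpha/2,\alpha]}g\Big).$$

Fix such a $\tau$, and define $d\in(0,\tau)$ by $\omega_\tau(\tau-d)=\frac12\omega_\tau(\tau)$.

For any $\sigma\in(0,\tau]$, let $t$ minimize $g$ on $[\sigma,\alpha]$. Then $t<\alpha/2$ and $g(t)<g_-+\delta$. In (25) at $t$ we have $g(2t-y)\ge g(t)$, so $\langle g\rangle_t\le g(t)$. Since $g\ge g(t)$ on $[\sigma,t]$, it follows that

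$$\int_0^\sigma(g-g_-)\,\omega_t\,dy\le\delta\int_0^\sigma\omega_t\,dy.$$

Define $\sigma'<\sigma$ by $\omega_t(\sigma')=\frac12\omega_t(\sigma)$. By log-concavity, $\omega_t$ falls by at least a factor of two on each further step of length $\sigma-\sigma'$ to the left. Hence $\int_0^\sigma\omega_t\,dy\le2(\sigma-\sigma')\,\omega_t(\sigma)$, and

$$\int_{\sigma'}^\sigma(g-g_-)\,dy\le4\delta\,(\sigma-\sigma'). \tag{27}$$

We also have $\sigma-\sigma'\le d$. This is clear if $\sigma\le d$. Otherwise it follows from $\sigma\le t$, $\sigma\le\tau$ and the properties of $Q$:

$$\ln\frac{\omega_t(\sigma)}{\omega_t(\sigma-d)}=\int_0^ddx\int_{\sigma-x}^{2t-\sigma+x}Q\;\ge\int_0^ddx\int_{\sigma-x}^{\sigma+x}Q\;\ge\int_0^ddx\int_{\tau-x}^{\tau+x}Q=\ln2.$$

Now put $Z(y)=\int_y^\tau(g-g_-)$, and let $\mathcal A$ be the set of $\sigma\in(0,\tau]$ with $Z(\sigma)\le4\delta(\tau-\sigma)$. This set is closed in $(0,\tau]$ and contains $\tau$. By (27), it contains $\sigma'$ whenever it contains $\sigma$.

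Given $y\in(0,\tau]$, let $\sigma$ be the least element of $\mathcal A\cap[y,\tau]$. Then $y-d\le\sigma'<y$, so $Z(y)\le Z(\sigma')\le4\delta(\tau-y+d)$. Exchanging the order of integration gives

$$\int_0^\tau(g-g_-)\,\omega_\tau\,dy=\int_0^\tau Z\,\omega_\tau'\,dy\le4\delta\Big(\int_0^\tau\omega_\tau\,dy+d\,\omega_\tau(\tau)\Big)\le12\delta\int_0^\tau\omega_\tau\,dy.$$

The last inequality uses $\omega_\tau\ge\frac12\omega_\tau(\tau)$ on $[\tau-d,\tau]$. Thus $g_-\le\langle g\rangle_\tau\le g_-+12\delta$ for all small $\tau$, as claimed.

**Step 3: the contradiction.** Let $t_\sigma$ maximize $g$ on $[\sigma,\alpha]$. By (26), $t_\sigma\to0$ and $g(t_\sigma)\to g_+$ as $\sigma\to0$. Once $t_\sigma\le\alpha/2$, equation (25) gives $g(t_\sigma)\le\langle g\rangle_{t_\sigma}$. Step 2 then yields $g_+\le g_-$, contrary to (26).

Hence $g$ is constant, and $\mu$ is Gaussian.

### 2.7. Interactions that give equipartition

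It remains to express this condition in terms of the potential. A harmonic $U$ gives a Gaussian $\psi_0$ and hence a Gaussian $\mu$. Conversely, suppose that $\mu$ is Gaussian, so that

$$\Gamma(\mathbf w)=e^{-w^2/4\alpha}. \tag{28}$$

For $N=2$, $\mu$ is, up to scaling, the square of the real continuous Fourier transform of $\psi_0$. That transform has no zeros, so it is itself Gaussian. Then $\psi_0$ is Gaussian, and $U=E_0+\Delta\psi_0/(2\psi_0)$ is harmonic up to a constant.

For general $N$, suppose first that $U(r)/r^2\to\infty$ at large $r$. Then $h_0\ge M|q|^2-C_M$ for every $M$. Equation (13) for $h_0$, with $J=e^{\delta\min(|q|^2,T)}$ and $M>2\delta^2$, shows that $e^{\delta|q|^2}\psi_0\in L^2$ for every $\delta$. Since $|\boldsymbol\xi_+|^2+|\boldsymbol\xi_-|^2\ge b^2w^2/2$, we get $\Gamma\le C_\delta e^{-\delta b^2w^2/2}$. For large $\delta$ this contradicts (28).

Suppose instead that $U(r)/r^2\to0$. By Bose symmetry, the momentum of every particle has finite moments of all orders, so $\psi_0$ is smooth. Since $\psi_0>0$, the Schrödinger equation shows that $U$ is bounded near the origin. For every $\delta>0$ there is then a $C_\delta>0$ with

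$$\sum_{i<j}U(r_{ij})-E_0\le\delta^2|q|^2+C_\delta.$$

The operator $\mathcal L=-\frac12\Delta+\delta^2|q|^2+C_\delta$ satisfies $\mathcal L\psi_0\ge0$, while $\mathcal Le^{-\delta|q|^2}\le0$ outside a ball. The maximum principle gives $\psi_0\ge c_\delta e^{-\delta|q|^2}$ with $c_\delta>0$, and hence $\Gamma\ge c_\delta'e^{-\delta b^2w^2/2}$. For small $\delta$ this again contradicts (28).

**Result 4.** *For every $N\ge2$, the function $\bar\kappa$ is constant if and only if $\mu$ is Gaussian. In particular:*

1. *In case (A), for every $N$, it is constant if and only if $\nu=2$.*
2. *In case (B) with $N=2$, it is constant if and only if $U$ is harmonic up to an additive constant.*
3. *In case (B), for every $N$, it is not constant if $U(r)/r^2$ tends to $0$ or to $\infty$ as $r\to\infty$.*

By (20), whenever $\bar\kappa$ is not constant, exact equipartition fails for all sufficiently small $\epsilon$.

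## 3. Discussion

We first compare with [9]. For $\nu=2$, we have $\mu=(\alpha/\pi)e^{-\alpha p^2}$ with $\alpha^{-1}=b^2\sqrt{2N}$. Equations (20) and (24) give

$$f(s)=\beta e^{-2\beta|s|},\qquad \bar\kappa=\frac1{2\beta},\qquad \beta=\sqrt{\alpha N}=\frac{N^{3/4}}{2^{1/4}\sqrt{N-1}}. \tag{29}$$

Thus $K_\eta\sim2\beta^{-1}\Lambda^{1/4}$, in agreement with [9]. The first two terms of $\epsilon f(\epsilon l)$ also agree with the expansion of $\eta_l$ given there.

Result 3 shows that (29) holds for every potential of type (A) with a quadratic minimum. This includes the Gaussian well $V=1-e^{-r^2}$, and so confirms, for strong attraction, the suggestion in [9] that the harmonic model describes Gaussian interactions.

Other minima behave differently. In general $K_\eta$ grows as $\Lambda^{1/(\nu+2)}$ and $K$ as $\Lambda^{2/(\nu+2)}$. The exponential well $V=1-e^{-r}$, for example, has $K_\eta\propto\Lambda^{1/3}$ and no equipartition. One feature is common to all cases. By (20), the profile $f$ decreases with $|s|$, and rescaling $p$ by $|s|$ shows that it has a cusp:

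$$f(s)=f(0)-2\pi N\mu(0)|s|+o(s).$$

An explicit non-harmonic example is a pair of bosons with $v=-\Lambda/r$. This is case (B) with $\epsilon=1/\Lambda$. Here $\psi_0\propto e^{-r_{12}}$ and $\mu=(2/\pi)(1+p^2)^{-3}$, so $F_1(0)=3/8$ and $F_2(0)=63/(128\pi)$. It follows that

$$\eta_0\sim\frac{3\sqrt{2\pi}}{4\Lambda},\qquad \kappa_0\sim\frac{\sqrt\pi}{7}\Lambda,\qquad K\sim\frac5{16}\Lambda^2.$$

The $p^{-6}$ tail of $\mu$ gives $\bar\kappa(s)\sim32|s|/105$ at large $|s|$. The ratio $\bar\kappa(s)/\bar\kappa(0)$ is therefore unbounded.

The counterexample (10) is consistent with Result 4, because its potential is repulsive and belongs to neither family. It behaves as $-k^2r^2/2$ at short distances and as $-kr$ at long distances. Its equipartition is not an effect of weak correlation, since $K\ge1/\eta_0$ and $1/\eta_0\sim k\sqrt{\pi/2}$ as $k\to\infty$.

## 4. Summary

We have extended the theory of collective occupancies in a two-dimensional harmonic trap from the Moshinsky model to general interactions. At strong binding and for every $N$, the internal momentum distribution determines the collective occupancies, the participations and the spectrum of each sector through (20)–(22). Equipartition holds in this limit exactly when that distribution is Gaussian. At finite coupling it does not single out the Moshinsky model, as the potential (10) shows.

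Our limits are taken at fixed $N$, and we give no rate of convergence. For $N\ge3$, two questions remain open. The first is whether a non-harmonic pair potential can give exact equipartition at finite coupling. The second is whether a non-harmonic $U$ outside the growth classes of Result 4 can give a Gaussian $\mu$.
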